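\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Prob}[1]{\mathbf{Pr}\left(#1\right)}
\newcommand{\Ex}[1]{\mathbf{Ex}\left[#1\right]}
\newcommand{\both}{\mathsf{Both}}
\newcommand{\loser}{\mathsf{LoserHasMoreThan}}

\begin{document}

\title{An Averaging Proof of the Onset of Dominance\\ in Balls-in-Bins Processes with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balls are added one at a time to two bins, and a bin with $n$ balls is chosen with probability proportional to $f(n)$. For $f(n)=n^p$ with $p>1$, and for similar functions, Oliveira proved that the number of balls in the losing bin and the time until a clear leader appears have heavy tails, and that a clear lead is very rarely lost. We give a short elementary proof of all three results.

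After normalization, the probability of visiting a state is a weighted average of its values at the two preceding states. We observe that its difference quotients satisfy the same identity, and hence are bounded. This gives both tail asymptotics, with explicit error terms, whenever $\sum_n 1/f(n)<\infty$. The third result follows from one supermartingale. No continuous-time embedding, densities or Fourier analysis are needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a function $f:\N\to(0,\infty)$ and place $x\geq1$ balls in bin $1$ and $y\geq1$ balls in bin $2$. Further balls arrive one by one. When the bins hold $a$ and $b$ balls, the next one joins bin $1$ with probability
\begin{equation}\label{eq:rule}
\frac{f(a)}{f(a)+f(b)},
\end{equation}
and otherwise it joins bin $2$. This Markov chain is the two-bin \emph{balls-in-bins process with feedback function $f$}. It was used by Khanin and Khanin \cite{KK} to describe neuron growth and by Drinea, Frieze and Mitzenmacher \cite{DFM} to describe economic competition. Write
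\[
S(m,n)=\sum_{j=m}^{n-1}\frac1{f(j)},\qquad S(m)=\sum_{j=m}^{\infty}\frac1{f(j)}.
\]
By a theorem of Rubin \cite{Davis}, if $S(1)<\infty$ then almost surely one bin achieves \emph{monopoly}, meaning that the other receives only finitely many balls.

Oliveira \cite{Oliveira} determined how quickly this happens for the \emph{valid} feedback functions, a class that contains $n^p$ for $p>1$ (Definition~\ref{def:valid} below). His main results, Theorems 3--5 in the arXiv version, are as follows.

\begin{enumerate}
\item \emph{Imbalanced start.} Let $0<\alpha<\beta<1/2$. If bin $1$ starts with $\lceil\alpha n\rceil$ out of $n$ balls and $n$ is large, the probability that its share ever exceeds $\beta$ is at most $e^{-n^\gamma}$, for some $\gamma>0$.
\item \emph{The losing bin.} The final number $L$ of balls in the losing bin satisfies
\[
\Prob{L>n}\sim c\,S(n)\sim\frac{c\,n}{(h(n)-1)f(n)},
\]
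where $c=c(f,x,y)>0$ and $h(t)=tf'(t)/f(t)$.
\item \emph{The time until imbalance.} For $0<\alpha<1/2$, the probability that the losing bin holds at least $\alpha n$ of the first $n$ balls is asymptotic to $c\,S(\lceil\alpha n\rceil,n-\lceil\alpha n\rceil)$, with the same $c$.
\end{enumerate}

His proofs combine Rubin's embedding of the process in continuous time with a large-deviations bound for sums of exponential variables and, for items 2 and 3, Fourier inversion. Item 2 has since been proved in other ways. The shortest argument we know is the one that Cotar and Limic \cite[Section 2.2]{CL} sketch for a result they credit to Pemantle: $f(n)\Prob{L=n}$ has a positive limit whenever $S(1)<\infty$. It uses the embedding, equicontinuity of the densities of the arrival times, and a passage to the limit in a double integral. Gottfried and Grosskinsky \cite{GG} treat several bins with different feedback functions, again through the embedding and the density of the explosion time; see also Zhu \cite{Zhu}. For $f(n)=n^p$, Jiang, Figueiredo, Ribeiro and Towsley \cite{JFRT} use the embedding and Fourier inversion to estimate the probability of visiting a state near the diagonal.

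We prove items 1--3 directly from the rule \eqref{eq:rule}. Both heavy tails are obtained by summing the following estimate.

\begin{theorem}\label{thm:local}
Assume $S(1)<\infty$, and let $u(a,b)$ be the probability that the process started at $(x,y)$ visits $(a,b)$. There is a constant $c=c(f,x,y)>0$ such that for all $a\geq x$ and $b\geq y$,
\[
\left|\frac{u(a,b)}{1/f(a)+1/f(b)}-\frac c2\right|\leq f(x)f(y)\,\bigl(S(a+1)+S(b+1)\bigr).
\]
\end{theorem}

The closest earlier argument is another one of Cotar and Limic \cite[Proposition 2 and Theorem 4]{CL}. They show by induction on the number of balls that the ratio in Theorem~\ref{thm:local} stays between two positive constants. The normalization and our proof that $c>0$ are theirs. That induction gives only orders of magnitude, and for the limit they turn to continuous time. The step we add is that \emph{the difference quotients of the ratio obey the same recursion as the ratio itself}. It takes one line, equation \eqref{eq:Davg}, and it replaces the embedding together with all the analysis built on it.

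Item 1 follows from a classical martingale of the P\'olya urn, and comes with the stronger bound $e^{-\eta n}$. Apart from calculus and the Markov property, the only outside fact needed for items 1--3 is optional stopping for nonnegative supermartingales.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:avg} proves Theorem~\ref{thm:local} and deduces monopoly. Section~\ref{sec:valid} gives a short proof of the properties of valid functions that we need. Items 1--3 are proved in Sections~\ref{sec:start}--\ref{sec:time}, and Section~\ref{sec:last} contains some complements.

\section{Preliminaries}\label{sec:prelim}

\noindent\emph{Notation.} We let $\N=\{1,2,\dots\}$, and $r_n\sim s_n$ means $r_n/s_n\to1$. We put
\[
w_j=1/f(j)\quad(j\in\N),\qquad C=f(x)f(y).
\]
To avoid boundary cases we also set $w_j=1$ for $j\leq0$.

\medskip
\noindent\emph{The process.} We index time by the total number of balls. Thus $(A_N,B_N)$, for $N\geq x+y$, is the state with $A_N+B_N=N$. The process traces a lattice path in the quadrant
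\[
Q=\{(a,b)\in\Z^2: a\geq x,\ b\geq y\}.
\]
By \eqref{eq:rule}, from $(a,b)$ it moves to $(a+1,b)$ with probability $w_b/(w_a+w_b)$ and to $(a,b+1)$ with probability $w_a/(w_a+w_b)$.

\medskip
\noindent\emph{The losing number.} Let $L=\lim_N\min(A_N,B_N)\in\N\cup\{\infty\}$. Both coordinates are nondecreasing, so monopoly occurs exactly when $L<\infty$. In that case $L$ is the final content of the losing bin.

\section{The averaging identity}\label{sec:avg}

\subsection{Normalized visit probabilities}

For $(a,b)\in\Z^2$ define
\[
K(a,b)=\frac{u(a,b)}{w_a+w_b},
\]
so that $K=0$ outside $Q$. Multiplying $u(a,b)$ by the transition probabilities gives
\begin{equation}\label{eq:steps}
\begin{aligned}
\Prob{\text{the path steps from $(a,b)$ to $(a+1,b)$}}&=w_bK(a,b),\\
\Prob{\text{the path steps from $(a,b)$ to $(a,b+1)$}}&=w_aK(a,b).
\end{aligned}
\end{equation}
A state other than $(x,y)$ is visited exactly when one of the two steps into it is taken. Hence
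\begin{equation}\label{eq:Kavg}
(w_a+w_b)K(a,b)=w_bK(a-1,b)+w_aK(a,b-1),\qquad (a,b)\neq(x,y).
\end{equation}
In words, $K(a,b)$ is a weighted average of the values of $K$ at the two predecessors of $(a,b)$.

\subsection{Proof of Theorem~\ref{thm:local}}

\noindent\emph{The difference quotients are bounded.} Put
\[
D(a,b)=\frac{K(a,b-1)-K(a-1,b)}{w_a+w_b}.
\]
For $(a,b)\neq(x,y)$, identity \eqref{eq:Kavg} can be rewritten in either of the forms
\begin{equation}\label{eq:incr}
\begin{aligned}
K(a,b)-K(a-1,b)&=w_aD(a,b),\\
K(a,b)-K(a,b-1)&=-w_bD(a,b).
\end{aligned}
\end{equation}
Suppose $a+b\geq x+y+2$. Apply the first form at $(a,b-1)$ and the second at $(a-1,b)$, and subtract. The terms $K(a-1,b-1)$ cancel, leaving
\begin{equation}\label{eq:Davg}
(w_a+w_b)D(a,b)=w_bD(a-1,b)+w_aD(a,b-1).
\end{equation}
So $D$ too is an average of its two preceding values. On the line $a+b=x+y+1$ its only nonzero values are
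\[
D(x+1,y)=-\frac{K(x,y)}{w_{x+1}+w_y},\qquad D(x,y+1)=\frac{K(x,y)}{w_x+w_{y+1}}.
\]
Since $K(x,y)=1/(w_x+w_y)$, both have absolute value at most $1/(w_xw_y)=C$. By induction on $a+b$, we get $|D(a,b)|\leq C$ whenever $a+b>x+y$.

\medskip
\noindent\emph{The limit exists.} Let $(a,b)\in Q$ and $n\geq\max(a,b)$. Summing \eqref{eq:incr} along an increasing lattice path from $(a,b)$ to $(n,n)$ gives
\[
|K(n,n)-K(a,b)|\leq C\bigl(S(a+1)+S(b+1)\bigr).
\]
The case $a=b$ shows that $K(n,n)$ is a Cauchy sequence. Call its limit $c/2$. Letting $n\to\infty$ yields the stated inequality.

\medskip
\noindent\emph{The limit is positive.} For $a>x$, identity \eqref{eq:Kavg} gives
\[
K(a,y)=\frac{K(a-1,y)}{1+w_a/w_y}\geq e^{-w_a/w_y}K(a-1,y).
\]
Thus $K(a,y)\geq e^{-S(1)/w_y}K(x,y)$ for all $a\geq x$. Likewise $K(x,b)\geq e^{-S(1)/w_x}K(x,y)$ for all $b\geq y$. So $K$ has a positive lower bound on the two edges of $Q$. Every other point of $Q$ has both predecessors in $Q$, so by \eqref{eq:Kavg} and induction the same bound holds on all of $Q$. Hence $c>0$. \qed

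\begin{remark}
There is a picture behind \eqref{eq:Davg}. For the states with $a+b=N$, plot $K(a,b)$ against $S(b+1)-S(a+1)$ and join consecutive points. Identity \eqref{eq:Kavg} says that the vertices of the next broken line lie on the edges of this one. The values of $D$ are the slopes, and cutting the corners of a graph cannot make it steeper. That principle is familiar in curve design; see de Boor \cite{deBoor}.
\end{remark}

\subsection{Monopoly}\label{sec:monopoly}

Let $n\geq\max(x,y)$. We have $L>n$ exactly when the path enters the region $\{a>n,\ b>n\}$. It can enter only once, by a step $(n,j)\to(n+1,j)$ or $(j,n)\to(j,n+1)$ with $j>n$. By \eqref{eq:steps},
\begin{equation}\label{eq:tail}
\Prob{L>n}=\sum_{j>n}w_j\bigl(K(n,j)+K(j,n)\bigr).
\end{equation}
If $S(1)<\infty$, then $K$ is bounded by Theorem~\ref{thm:local}, and the right side tends to $0$. So monopoly has probability $1$.

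\section{Assumptions on feedback functions}\label{sec:valid}

The following class is the one considered in \cite{Oliveira}.

\begin{definition}\label{def:valid}
An increasing function $f:\N\to(0,\infty)$ with $f(1)=1$ is \emph{valid} if it has a positive $C^1$ extension to $[1,\infty)$ for which $h(t)=tf'(t)/f(t)$ satisfies:
\begin{enumerate}
\item[(V1)] $\liminf_{t\to\infty}h(t)>1$;
\item[(V2)] $h(t)=o(t^{1/4})$ as $t\to\infty$;
\item[(V3)] for some constants $M$ and $s_0$, we have $|h(t)/h(s)-1|\leq M\epsilon$ whenever $0<\epsilon<1$ and $s_0\leq s\leq t\leq s^{1+\epsilon}$.
\end{enumerate}
\end{definition}

The formula for $S(n)$ in the next lemma appears in \cite[Lemma 1]{Oliveira}, which follows \cite{MOS}. We obtain it by telescoping.

\begin{lemma}\label{lem:valid}
Let $f$ be valid.
\begin{enumerate}
\item[(a)] There is a $b_0$ such that $f(a)/a\leq f(b)/b$ for all $a,b\in\N$ with $a\leq b$ and $b\geq b_0$. Also, $\ln f(n)=o(n)$.
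\item[(b)] $S(1)<\infty$, and $S(n+1)\sim S(n)\sim\dfrac{n}{(h(n)-1)f(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=h-1$. By (V1), $g(t)\geq\delta$ for some $\delta>0$ and all large $t$. The derivative of $\ln(f(t)/t)$ is $g(t)/t$, so $f(t)/t$ is eventually increasing and tends to infinity. This gives $b_0$. By (V2), $(\ln f)'(t)=h(t)/t\to0$, which completes (a).

For large $n$ let $\Phi(n)=n/(g(n)f(n))$, and note that $\Phi(n)\to0$. Use (V3) with $s=n$ and $\epsilon=1/(n\ln n)$, so that $n^{1+\epsilon}=ne^{1/n}\geq n+1$. Since $h(n)/g(n)\leq1+1/\delta$, we get $g(t)/g(n)=1+o(1/n)$ uniformly for $t\in[n,n+1]$. Therefore
\[
\ln\frac{\Phi(n)}{\Phi(n+1)}=\int_n^{n+1}\frac{g(t)}{t}\,dt+\ln\frac{g(n+1)}{g(n)}\sim\frac{g(n)}{n}.
\]
This tends to $0$ by (V2). Hence $\Phi(n+1)\sim\Phi(n)$ and
\[
\Phi(n)-\Phi(n+1)\sim\Phi(n)\,\frac{g(n)}{n}=\frac1{f(n)}.
\]
Summing from $n$ to infinity proves (b).
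\end{proof}

\section{Imbalanced start}\label{sec:start}

The next theorem contains item 1, with any $\gamma<1$.

\begin{theorem}\label{thm:start}
Let $f$ be valid and $0<\alpha<\beta\leq1/2$. There is an $\eta=\eta(\alpha,\beta)>0$ such that, for all large $n$ and every initial state with $x+y=n$ and $x\leq\lceil\alpha n\rceil$,
\[
\Prob{A_N\geq\beta N\text{ for some }N\geq n}\leq e^{-\eta n}.
\]
Consequently bin $2$ achieves monopoly with probability at least $1-e^{-\eta n}$.
\end{theorem}

\begin{proof}
Let $\tau$ be the first $N$ with $A_N\geq\beta N$. Set $k=\lfloor(\beta-\alpha)n/3\rfloor$ and
\[
Y_N=\frac{A_N(A_N+1)\cdots(A_N+k-1)}{N(N+1)\cdots(N+k-1)}.
\]
For the P\'olya urn, $f(j)=j$, this is a well-known martingale.

Take $n\geq2b_0$, and suppose that $N<\tau$ and $(A_N,B_N)=(a,b)$. Then $a<b$ and $b\geq b_0$. By Lemma~\ref{lem:valid}(a), the next ball joins bin $1$ with probability $q\leq a/N$. If it does, the numerator of $Y_N$ is multiplied by $1+k/a$. In either case the denominator is multiplied by $1+k/N$. So
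\[
\Ex{Y_{N+1}\mid A_n,\dots,A_N}=Y_N\,\frac{1+qk/a}{1+k/N}\leq Y_N,
\]
and $Y$ stopped at $\tau$ is a nonnegative supermartingale.

Each factor $(A_N+i)/(N+i)$ is at least $A_N/N$, so $Y_\tau\geq\beta^k$ when $\tau<\infty$. For large $n$, each factor of $Y_n$ is at most $(x+k)/n\leq(\alpha+\beta)/2$. Optional stopping now gives, for large $n$,
\[
\Prob{\tau<\infty}\leq\left(\frac{\alpha+\beta}{2\beta}\right)^{k}\leq e^{-\eta n},
\qquad \eta=\frac{\beta-\alpha}{4}\,\ln\frac{2\beta}{\alpha+\beta}.
\]
Some bin achieves monopoly almost surely (Section~\ref{sec:monopoly}), and if $\tau=\infty$ it must be bin $2$.
\end{proof}

\section{The size of the losing bin}\label{sec:loser}

From now on $(x,y)$ is fixed and $c$ is the constant of Theorem~\ref{thm:local}. The second statement below is item 2.

\begin{theorem}\label{thm:loser}
If $S(1)<\infty$ and $n\geq\max(x,y)$, then
\[
\left|\frac{\Prob{L>n}}{S(n+1)}-c\right|\leq4C\,S(n+1).
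\]
In particular, if $f$ is valid, then
\[
\Prob{L>n}\sim c\,S(n)\sim\frac{c\,n}{(h(n)-1)f(n)}.
\]
\end{theorem}

Comparing $S(n+1)$ with an integral gives the power law.

\begin{corollary}
If $f(n)\sim n^p$ with $p>1$, then $\Prob{L>n}\sim c\,n^{1-p}/(p-1)$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:loser}]
By Theorem~\ref{thm:local}, each quantity $K(n,j)+K(j,n)$ in \eqref{eq:tail} is within $4C\,S(n+1)$ of $c$. The weights $w_j$ in \eqref{eq:tail} add up to $S(n+1)$. This proves the inequality, and Lemma~\ref{lem:valid}(b) gives the rest.
\end{proof}

Leaving the initial balls out of the count changes $L$ by at most $\max(x,y)$. For valid $f$ this does not affect the asymptotics, because $S(n+1)\sim S(n)$.

\section{The time until imbalance}\label{sec:time}

\begin{definition}
$\both(m,n)$ is the event that $A_n\geq m$ and $B_n\geq m$. For $0<\alpha<1/2$, $\loser(\alpha,n)$ is the event that the losing bin holds at least $\alpha n$ balls when the total is $n$.
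\end{definition}

The proof in \cite{Oliveira} identifies the second event with $\both(\lceil\alpha n\rceil,n)$, so the losing bin there is the one that is currently behind. One could also take it to be the bin that eventually loses. We prove item 3 under both readings.

\begin{theorem}\label{thm:time}
If $S(1)<\infty$ and $\max(x,y)\leq m\leq n/2$, then
\begin{equation}\label{eq:both}
\left|\frac{\Prob{\both(m,n)}}{S(m,n-m+1)}-c\right|\leq4C\,S(m+1).
\end{equation}
If $f$ is valid and $0<\alpha<1/2$, then under either reading
\[
\Prob{\loser(\alpha,n)}\sim c\,S(\lceil\alpha n\rceil,n-\lceil\alpha n\rceil).
\]
\end{theorem}

Again an integral comparison gives the case of powers.

\begin{corollary}
If $f(n)=n^p$ with $p>1$, then
\[
\Prob{\loser(\alpha,n)}\sim c\,\frac{\alpha^{1-p}-(1-\alpha)^{1-p}}{p-1}\,n^{1-p}.
\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
The path visits exactly one state with $n$ balls, so
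\[
\Prob{\both(m,n)}=\sum_{a=m}^{n-m}(w_a+w_{n-a})\,K(a,n-a).
\]
By Theorem~\ref{thm:local}, each value of $K$ here is within $2C\,S(m+1)$ of $c/2$. The weights add up to $2S(m,n-m+1)$. This proves \eqref{eq:both}.

Now let $f$ be valid. Since $f$ is increasing, the last of the $n-2m+1$ terms of $S(m,n-m+1)$ is the smallest. Therefore
\begin{equation}\label{eq:window}
\Prob{\both(m,n)}\sim c\,S(m,n-m)\quad\text{whenever }m\to\infty\text{ and }n-2m\to\infty.
\end{equation}
The choice $m=\lceil\alpha n\rceil$ settles the first reading.

Under the second reading the event also includes the outcomes in which the eventual winner holds fewer than $m$ of the first $n$ balls. Its share must then rise to $1/2$ later on. Apply the Markov property at $n$, and Theorem~\ref{thm:start} with $\beta=1/2$ to the bin that is behind. This shows that the extra outcomes have probability at most $e^{-\eta n}$. That is negligible, because $S(m,n-m)\geq1/f(n)=e^{-o(n)}$ by Lemma~\ref{lem:valid}(a).
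\end{proof}

\section{Extensions and related results}\label{sec:last}

Nothing in this section is used above.

\begin{itemize}
\item \emph{Other windows.} Theorem 6 of \cite{Oliveira}, stated there without proof, concerns the event $|A_n-B_n|\leq q(n)$. This is $\both(m,n)$ with $m=\lceil(n-q(n))/2\rceil$. The theorem asserts the asymptotic formula in \eqref{eq:window} for valid $f$, provided that
\[
S(m,n-m)^2\Big/\sum_{j=m}^{n-m-1}w_j^2
\]
grows faster than some positive power of $n$. This ratio is at most $n-2m$ by the Cauchy--Schwarz inequality, and it is also at most $(S(1)f(m))^2$. So the hypothesis forces $n-2m\to\infty$ and $m\to\infty$, and the theorem follows from \eqref{eq:window}.

\item \emph{Point probabilities.} As $b\to\infty$, the indicator that the path steps from $(n,b)$ to $(n,b+1)$ converges to the indicator that bin $1$ ends with $n$ balls. By \eqref{eq:steps}, the latter event has probability $w_n\lim_bK(n,b)$. Adding the corresponding term for bin $2$, we find that if $S(1)<\infty$ and $n\geq\max(x,y)$, then
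\[
|f(n)\Prob{L=n}-c|\leq2C\,S(n+1).
\]
This is Pemantle's limit \cite[equation (5)]{CL}, with a rate.

\item \emph{The constant.} The integral formula for $c$ in \cite{Oliveira} can be recovered from \eqref{eq:Kavg}. Let
\[
\psi_{a,b}(t)=\prod_{j=x}^{a}\frac1{1-itw_j}\prod_{j=y}^{b}\frac1{1+itw_j},
\qquad J(a,b)=\frac1{2\pi}\int_{-\infty}^{\infty}\psi_{a,b}(t)\,dt.
\]
On $Q$ we have $(w_a+w_b)\psi_{a,b}=w_b\psi_{a-1,b}+w_a\psi_{a,b-1}$. The residue theorem gives $J(x,y)=1/(w_x+w_y)$, and $J(a,y-1)=J(x-1,b)=0$ for $a>x$ and $b>y$. So $J=K$ on $Q$ by induction. Since $|\psi_{a,b}|\leq|\psi_{x,y}|$ there, dominated convergence gives $c=\pi^{-1}\int_{-\infty}^\infty\psi_{\infty,\infty}(t)\,dt$.

\item \emph{The exponential rate.} We have not tried to optimize $\eta$ in Theorem~\ref{thm:start}. For $f(n)=n^p$, Oliveira and Spencer \cite{OS} determine the exact exponential rate of the probability that the bin starting behind achieves monopoly.
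\end{itemize}

\begin{thebibliography}{99}

\bibitem{deBoor} C. de Boor. Cutting corners always works. \emph{Computer Aided Geometric Design} 4 (1987), 125--131.

\bibitem{CL} C. Cotar and V. Limic. Attraction time for strongly reinforced walks. \emph{Annals of Applied Probability} 19 (2009), 1972--2007. arXiv:math/0612048.

\bibitem{Davis} B. Davis. Reinforced random walk. \emph{Probability Theory and Related Fields} 84 (1990), 203--229.

\bibitem{DFM} E. Drinea, A. Frieze and M. Mitzenmacher. Balls and bins models with feedback. In \emph{Proceedings of the 13th ACM--SIAM Symposium on Discrete Algorithms} (2002), 308--315.

\bibitem{GG} T. Gottfried and S. Grosskinsky. Tails of explosive birth processes and applications to non-linear P\'olya urns. arXiv:2406.15006 (2024).

\bibitem{JFRT} B. Jiang, D. R. Figueiredo, B. Ribeiro and D. Towsley. On the duration and intensity of competitions in nonlinear P\'olya urn processes with fitness. In \emph{Proceedings of ACM SIGMETRICS} (2016). arXiv:1604.02097.

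\bibitem{KK} K. Khanin and R. Khanin. A probabilistic model for the establishment of neuron polarity. \emph{Journal of Mathematical Biology} 42 (2001), 26--40.

\bibitem{MOS} M. Mitzenmacher, R. Oliveira and J. Spencer. A scaling result for explosive processes. \emph{Electronic Journal of Combinatorics} 11 (2004), R31.

\bibitem{Oliveira} R. I. Oliveira. The onset of dominance in balls-in-bins processes with feedback. \emph{Random Structures \& Algorithms} 34 (2009), 454--477. arXiv:math/0510415.

\bibitem{OS} R. Oliveira and J. Spencer. Avoiding defeat in a balls-in-bins process with feedback. arXiv:math/0510663 (2005).

\bibitem{Zhu} T. Zhu. \emph{Nonlinear P\'olya Urn Models and Self-Organizing Processes}. PhD thesis, University of Pennsylvania, 2009.

\end{thebibliography}

\end{document}
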